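\documentclass[aps,prd]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{BRST-invariant boundary conditions and heat kernels without strong ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The two basic BRST-invariant boundary value problems for quantum gravity, which fix either the boundary metric or its conjugate momentum, are not elliptic. This paper shows that they can be used without modification, and finds exactly when. The heat kernel exists and has a finite trace if and only if the Brown--York tensor of the background is positive definite. The resolvent is compact if and only if this tensor is definite, and the zeta function is then regular at the origin, so that the one-loop determinant is defined. The non-ellipticity is due to boundary modes with eigenvalues linear in the wave number, which make the heat trace in $m$ dimensions grow like $\tau^{1-m}$. Including a boundary tension in the momentum gives a well-defined heat kernel on every compact background, with no additional tangential derivatives.
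\end{abstract}

\maketitle

\section{Introduction}

The simplest boundary condition in Euclidean quantum gravity fixes the metric on the boundary. BRST symmetry requires the gauge-fixing function to vanish there as well \cite{Barvinsky87,MossSilva}, and the resulting problem for the graviton operator is not elliptic \cite{AE}. Fixing the conjugate momentum leads to the same difficulty \cite{Anderson08,Moss}. The general theorems which supply heat kernels and functional determinants therefore apply to neither problem. This paper proves that these objects exist nonetheless, under a convexity condition on the boundary which is sharp.

The usual response to non-ellipticity has been to change the problem. Moss \cite{Moss} traced it to residual gauge modes and, following Barvinsky \cite{Barvinsky06}, proposed removing them with a gauge-fixing term on the boundary, at the price of second-order tangential derivatives. He applied this to boundary conditions on the extrinsic curvature, and left open the fixed-metric problem with a curved boundary. Anderson \cite{Anderson08} obtained an elliptic problem by fixing the conformal class and mean curvature of the boundary, and Liu et al.\ \cite{LSW} extended this to a one-parameter family. These conformal boundary conditions are now often adopted in order to have a one-loop determinant (see, for example, Ref.~\cite{Bousso}).

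There have been signs that a change is not always needed. Esposito et al.\ \cite{EFKK} studied the fixed-metric problem on the four-ball by separation of variables and found a zeta function regular at the origin. Anderson \cite{Anderson07} showed that the linearized Einstein equations with fixed boundary metric are Fredholm, with a loss of derivatives, when the Brown--York tensor \cite{BY}
\begin{equation}
\Pi^{ij}=K^{ij}-Kh^{ij}
\end{equation}
is definite, and there is a Lorentzian counterpart \cite{AnAnderson}. Reviewing the Euclidean result, Witten \cite{Witten} remarked that a parametrix plausibly exists but did not seem to be rigorously known. To our knowledge, neither the heat kernel nor the determinant has been constructed for a general background.

We consider the boundary conditions ${\cal B}_M$, which fix $h_{ij}$, and ${\cal B}_E(\sigma)$, which fix $\sqrt h\,(\Pi^{ij}+\sigma h^{ij})$ for a real constant $\sigma$. The background is any smooth compact Riemannian manifold of dimension $m=d+1\ge3$ with boundary. Put
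\begin{equation}
\Theta=\Pi,\quad \nu=1\quad\hbox{for }{\cal B}_M,\qquad\qquad
\Theta=\Pi+\sigma h,\quad \nu=d\quad\hbox{for }{\cal B}_E(\sigma).
\end{equation}
The following results hold for the Laplace-type graviton operator $P_{\cal B}$ with either set of boundary conditions.
\begin{enumerate}
\item $P_{\cal B}$ has a compact resolvent if and only if $\Theta$ is definite at every boundary point. There is then a propagator, and the zeta function continues meromorphically to ${\rm Re}\,s>-\frac12$ and is regular at $s=0$.
\item $-P_{\cal B}$ generates a strongly continuous semigroup on $L^2$ if and only if $\Theta\ge0$ everywhere.
\item The operators $e^{-\tau P_{\cal B}}$ exist and are of trace class for all $\tau>0$ if and only if $\Theta>0$ everywhere. The heat kernel is then smooth up to the boundary, and as $\tau\to0$
\begin{equation}
{\rm Tr}\,e^{-\tau P_{\cal B}}=\sum_{j=0}^{2d}a_j\tau^{-d+j/2}+O(\tau^{1/2}|\log\tau|).\label{heat}
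\end{equation}
The coefficients are integrals of local expressions, and
\begin{equation}
a_0={\nu\,(d-1)!\over(4\pi)^d}\int_{\partial\cal M}d\mu\int_{|\hat k|=1}{d\hat k\over(\Theta^{ij}\hat k_i\hat k_j)^d}.\label{a0}
\end{equation}
\end{enumerate}
Since $\Pi+\sigma h>0$ for large $\sigma$, the last result gives boundary conditions on the momentum which have a heat kernel on every background.

The method is reduction to the boundary. This is a standard approach to non-elliptic problems \cite{Hormander66} and to determinants \cite{BFK,BN}, and the situation resembles the $\bar\partial$-Neumann problem \cite{dbar}, with $\Theta$ in place of the Levi form. The importance of the constraint equations was recognized by Anderson \cite{Anderson08}. The new ingredient is that the whole eigenvalue problem reduces to a first-order one on the boundary, with leading symbol $2\Theta^{ij}k_ik_j/|k|$, which can be controlled uniformly in the eigenvalue.

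Section \ref{sec:bc} sets out the boundary conditions and their residual gauge modes. Section \ref{sec:red} carries out the reduction. Section \ref{sec:heat} proves the three results and gives examples, and section \ref{sec:conc} discusses what remains to be done. The longest estimate is placed in appendix \ref{app:trace}.

Our conventions follow Ref.~\cite{Moss}. The unit normal $n$ is ingoing, a dot denotes $\nabla_n$, and a stroke denotes the connection of the boundary metric $h_{ij}$. The extrinsic curvature is $K_{ij}=n_{i;j}$, so that $\Pi>0$ for a ball. A prime on an operator denotes $\partial_\lambda$. Norms are formed with the positive-definite background metric, and self-adjointness is not assumed.

\section{BRST-invariant boundary conditions}\label{sec:bc}

Let $\gamma_{\mu\nu}=\delta g_{\mu\nu}$. The DeWitt gauge-fixing function and the graviton and ghost operators are
\begin{equation}
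f_\mu=\gamma_{\mu\nu}{}^{;\nu}-\tfrac12\gamma^\nu{}_{\nu;\mu},\qquad
P=-\nabla^2+Q,\qquad P_c=-\nabla^2-{\rm Ric}.
\end{equation}
On an Einstein background $(Q\gamma)_{\mu\nu}=-2R_{\mu\rho\nu\sigma}\gamma^{\rho\sigma}$. The analysis allows any smooth endomorphism $Q$, so it also covers off-shell backgrounds.

The BRST transformations are $s\gamma_{\mu\nu}=2c_{(\mu;\nu)}$ and $s\bar c_\mu\propto f_\mu$. If the ghosts vanish on the boundary, then so must $f_\mu$. This condition is preserved on ghost eigenfunctions because $sf=-P_cc$. Furthermore, a diffeomorphism which fixes each boundary point changes neither $h_{ij}$ nor $K_{ij}$. The following conditions are therefore BRST-invariant for the eigenvalue problem, in the sense of Refs.~\cite{MossSilva,Moss}:
\begin{eqnarray}
{\cal B}_M:&\quad& c_\mu=\bar c_\mu=f_\mu=0,\qquad\delta h_{ij}=0,\\
{\cal B}_E(\sigma):&\quad& c_\mu=\bar c_\mu=f_\mu=0,\qquad\delta\big[\sqrt h\,(\Pi^{ij}+\sigma h^{ij})\big]=0.
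\end{eqnarray}
Classical actions for the second set were given in Ref.~\cite{Krishnan}. The case $\sigma=0$ agrees with the conditions ${\cal B}_E$ of Ref.~\cite{Moss} up to terms without derivatives. Such terms do not affect ellipticity, but they matter here, and we fix the momentum as a density.

Write $\simeq$ for equality up to terms without derivatives of $\gamma$. The map $X_{ij}\mapsto X_{ij}-h_{ij}X^k{}_k$ is invertible, so by Eq.~(\ref{dK}) the momentum condition reads $\dot\gamma_{ij}-2\gamma_{n(i|j)}\simeq0$. Adding its trace to $2f_n=0$ gives $\dot\gamma_{nn}\simeq0$. Both problems now have the form
\begin{equation}
\gamma|_{\partial\cal M}\in V_N=V_1\oplus V_2,\qquad B\gamma=(B_1\gamma,B_2\gamma)=0,\label{bc}
\end{equation}
with the entries of table \ref{table1}. The rank of $V_2$ is $\nu$. The normalization is such that $B\chi=-\dot\chi$ if $\chi$ vanishes on the boundary and $\dot\chi\in V_N$.

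\begin{table}[htb]
\caption{\label{table1}The two boundary value problems. The exact operator $B_1$ for ${\cal B}_E(\sigma)$ includes the terms without derivatives.}
\begin{ruledtabular}
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{llllll}
Type&Dirichlet&$V_1$&$V_2$&$B_1\gamma$&$B_2\gamma$\\
\hline
${\cal B}_M$&$\gamma_{ij}$&$\gamma_{in}$&$\gamma_{nn}$&$-f_i$&$-2f_n$\\
${\cal B}_E(\sigma)$&none&$\gamma_{ij},\ \gamma_{nn}$&$\gamma_{in}$&$\simeq(2\gamma_{n(i|j)}-\dot\gamma_{ij},\,-\dot\gamma_{nn})$&$-f_i$\\
\end{tabular}
\end{ruledtabular}
\end{table}

On a half-space with normal coordinate $t$, the decaying solutions with eigenvalue $\lambda$ are $ue^{ik\cdot x-\omega t}$, where $\omega=(k^2-\lambda)^{1/2}$. The leading part of $B$ acts on $u\in V_N$ by the matrix
\begin{equation}
\begin{pmatrix}\omega&\Gamma_{12}\\ \Gamma_{21}&\omega\end{pmatrix},\label{lead}
\end{equation}
where, from Eqs.~(\ref{fi}) and (\ref{fn}),
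\begin{eqnarray}
{\cal B}_M:&\quad&\Gamma_{12}v=\tfrac i2k_iv,\qquad\qquad\quad\ \Gamma_{21}u=-2ik^ju_{jn},\label{gM}\\
{\cal B}_E(\sigma):&\quad&\Gamma_{12}v=(2ik_{(i}v_{j)},0),\qquad\Gamma_{21}u=-ik^ju_{ij}+\tfrac i2k_i(u^j{}_j+u_{nn}).\label{gE}
\end{eqnarray}
In both cases $\Gamma_{21}\Gamma_{12}=k^2$ times the identity on $V_2$. Eliminating the $V_1$ components leaves
\begin{equation}
\omega-k^2/\omega=-\lambda/\omega.\label{schur0}
\end{equation}
This vanishes at $\lambda=0$, which is the failure of ellipticity. The null vectors are the gauge modes $2c_{(\mu;\nu)}$ with $c\propto e^{ik\cdot x-|k|t}$, where $c$ is normal for ${\cal B}_M$ and tangential for ${\cal B}_E(\sigma)$.

The boundary gauge-fixing term of Ref.~\cite{Moss} does not remove all of these modes. On a flat slab $T^d\times[0,1]$ it replaces the momentum condition by
\begin{equation}
\dot\gamma_{ij}-2\gamma_{n(i|j)}-2\alpha F_{(i|j)}=0,\qquad F_i=\gamma_{ij}{}^{|j}-\tfrac12\gamma^j{}_{j|i}.\label{alpha}
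\end{equation}
Take $\gamma_{\mu\nu}=2c_{(\mu;\nu)}$ with $c$ harmonic, so that $P\gamma=0$ and $f_\mu=0$. The left side of Eq.~(\ref{alpha}) equals $-2c_{n|ij}-2\alpha c_{(i|j)k}{}^k$. It vanishes for the boundary values $c_i=\psi_{|i}$, $c_n=-\alpha\psi_{|k}{}^k$, with any function $\psi$, leaving infinitely many zero modes. (The component equations tested for ellipticity in the arXiv version of Ref.~\cite{Moss} omit an $\alpha F^k{}_{|k}$ term from the equation for $\dot\gamma_{nn}$, and so do not impose $f_n=0$.) We shall see that the constant $\sigma$ achieves what this term was intended to do.

\section{Reduction to the boundary}\label{sec:red}

Fix $0<\theta<\pi/2$ and let $\Lambda_0$ be the region $\theta\le\arg\lambda\le2\pi-\theta$, with $|\lambda|$ sufficiently large. Let $\Delta\ge0$ be the connection Laplacian on the boundary, and set $\|u\|_s=\|(\Delta+|\lambda|)^{s/2}u\|$. We use three standard facts, uniformly for $\lambda\in\Lambda_0$. They concern only strongly elliptic problems \cite{AV,Seeley,LM,Shubin,Grubb,BFK}.

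(a) With Dirichlet conditions on every component, $P$ has a resolvent $G_D:H^s\to H^{s+2}$ and a Poisson operator $E:H^{s-1/2}(\partial{\cal M})\to H^s({\cal M})$, for $s\ge0$. Each $L^2$ solution of $(P-\lambda)\gamma=0$ equals $Eu$, where $u\in H^{-1/2}$ is its boundary value. We have
\begin{equation}
|\lambda|\,\|G_D\psi\|+\|\nabla_nG_D\psi\|_{1/2}\le C\|\psi\|.\label{dir}
\end{equation}
Given smooth boundary data $u$, there is a smooth field $\chi$ with
\begin{equation}
\chi|_{\partial\cal M}=0,\qquad\dot\chi|_{\partial\cal M}=u,\qquad\|\chi\|_{H^2}+|\lambda|\,\|\chi\|\le C\|u\|_{1/2}.\label{lift}
\end{equation}
Green's formula $(Eu,(P^*-\bar\lambda)\chi)=(u,\dot\chi)$, for fields $\chi$ vanishing on the boundary, turns these estimates into
\begin{equation}
C^{-1}\|u\|_{-1/2}\le\|Eu\|\le C\|u\|_{-1/2}.\label{poisson}
\end{equation}

(b) Let $\Psi^r$ denote the holomorphic families of pseudodifferential operators on the boundary whose symbols obey
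\begin{equation}
|\partial_x^\alpha\partial_k^{\alpha'}\partial_\lambda^jb|\le C|\omega|^{r-|\alpha'|-2j}\label{psi}
\end{equation}
and have asymptotic expansions in terms $c(x)k^\alpha\omega^p$, with finitely many terms in each degree $|\alpha|+p=r,r-1,\dots$. Orders add and leading symbols multiply under composition. Elements of $\Psi^r$ are uniformly bounded from $\|\cdot\|_s$ to $\|\cdot\|_{s-r}$. An element with leading symbol $\omega^r$ has an inverse in $\Psi^{-r}$. One example is $J=(\Delta-\lambda)^{1/4}\in\Psi^{1/2}$.

(c) The Dirichlet-to-Neumann map ${\cal N}=-\nabla_nE$ belongs to $\Psi^1$ and has the scalar leading symbol $\omega$.

We define $P_{\cal B}$ on all fields with $\gamma,P\gamma\in L^2$ which satisfy Eq.~(\ref{bc}). Boundary values of such fields exist as distributions \cite{LM}, and $P_{\cal B}$ is closed and densely defined.

\subsection{The boundary operator}

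Let $T=BE$, restricted to $V_N$. By (c), $T\in\Psi^1$ with leading symbol (\ref{lead}). The block $T_{11}$ is invertible by (b), and
\begin{equation}
T=\begin{pmatrix}1&0\\T_{21}T_{11}^{-1}&1\end{pmatrix}
\begin{pmatrix}T_{11}&0\\0&\Sigma\end{pmatrix}
\begin{pmatrix}1&T_{11}^{-1}T_{12}\\0&1\end{pmatrix},\qquad
\Sigma=T_{22}-T_{21}T_{11}^{-1}T_{12}.\label{fact}
\end{equation}
The triangular factors and their inverses lie in $\Psi^0$. By Eq.~(\ref{schur0}), the operator $S=J\Sigma J\in\Psi^2$ has leading symbol $-\lambda=\omega^2-k^2$. Multiplication by $-\lambda$ is an element of $\Psi^2$ with the same leading symbol, and therefore
\begin{equation}
S(\lambda)=A(\lambda)-\lambda,\qquad A\in\Psi^1.
\end{equation}
Choose a negative $\lambda_0\in\Lambda_0$ and put $A_0=A(\lambda_0)$, an ordinary pseudodifferential operator of first order. Since $A'\in\Psi^{-1}$ has $L^2$ norm $O(|\lambda|^{-1/2})$, integration from $\lambda_0$ gives
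\begin{equation}
S(\lambda)=A_0-\lambda+Z(\lambda),\qquad\|Z(\lambda)\|\le C|\lambda|^{1/2}.\label{S}
\end{equation}

We need the leading symbol $\beta(x,k)$ of $A_0$. At $\lambda=\lambda_0$, the operator $\Sigma$ has order zero and leading symbol $\beta/|k|$. Rather than expand ${\cal N}$ to the next order, we obtain $\beta$ from the Gauss--Codazzi equations.

Set $\lambda=\lambda_0$. For a section $v$ of $V_2$, let
\begin{equation}
\gamma=Eu,\qquad u=(-T_{11}^{-1}T_{12}v,\,v),\qquad\hbox{so that}\quad B_1\gamma=0,\quad B_2\gamma=\Sigma v.\label{trial}
\end{equation}
Write $\approx$ for equality on the boundary up to terms with $H^1$ norm at most $C\|v\|_{H^1}$. Two first-order operators which agree in this sense have the same leading symbol. Clearly $\gamma\approx0$. Also $f_\mu\approx0$, because $\Sigma$ has order zero.

Commuting derivatives in $P\gamma=\lambda_0\gamma$ shows that $(-\nabla^2-\lambda_0)f_\mu$ is a first-order differential expression in $\gamma$. Its $H^{1/2}({\cal M})$ norm is at most $C\|v\|_{H^1}$. Applying (a) and (c) to the vector Laplacian, we find that $f_\mu$ differs from the Poisson extension of its boundary value by a field bounded in $H^{5/2}$. Hence
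\begin{equation}
\dot f_\mu\approx-\Delta^{1/2}f_\mu.\label{fdot}
\end{equation}
Moreover $\nabla^2\gamma=(Q-\lambda_0)\gamma\approx0$, and the linearized Ricci tensor (\ref{ricci}) becomes
\begin{equation}
2\,\delta R_{\mu\nu}\approx f_{\mu;\nu}+f_{\nu;\mu}.\label{dR}
\end{equation}

\subsection{Fixed metric}

For ${\cal B}_M$, the field (\ref{trial}) has $\gamma_{ij}=0$, $f_i=0$ and $f_n=-\frac12\Sigma v$ on the boundary. Since ${\cal N}$ has a scalar leading symbol, $\dot\gamma_{ij}\approx0$. Now vary the Gauss equation (\ref{gauss}). By Eq.~(\ref{dR}), the left side gives $\dot f_n-f^i{}_{|i}-Kf_n\approx\dot f_n$. The right side gives $-2\Pi^{ij}\delta K_{ij}$. With Eq.~(\ref{dK}),
\begin{equation}
\dot f_n\approx2\Pi^{ij}\gamma_{in|j}.
\end{equation}
By Eq.~(\ref{fdot}), the left side has leading symbol $\beta/2$. By Eq.~(\ref{gM}), $\gamma_{in}=-ik_iv/(2|k|)$ at leading order, so the right side has leading symbol $\Pi^{ij}k_ik_j/|k|$.

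\subsection{Fixed momentum}

For ${\cal B}_E(\sigma)$, we have $\delta(\sqrt h\,\Theta^{ij})=0$, $f_n=0$ and $f_i=-\Sigma v_i$. Since $\Theta^{ij}{}_{|j}=\Pi^{ij}{}_{|j}$, the Codazzi equation (\ref{codazzi}) can be written
\begin{equation}
\sqrt h\,h^{ij}R_{jn}=\partial_j(\sqrt h\,\Theta^{ij})+\Gamma^i{}_{jk}\sqrt h\,\Theta^{jk}.
\end{equation}
Only the Christoffel symbol varies on the right. Using Eq.~(\ref{dR}) on the left,
\begin{equation}
\dot f_i\approx\Theta^{jk}(2\gamma_{ij|k}-\gamma_{jk|i}).
\end{equation}
The left side has leading symbol $\beta$. By Eq.~(\ref{gE}), $\gamma_{ij}=-i(k_iv_j+k_jv_i)/|k|$ at leading order. The terms proportional to $k_i$ cancel, and the right side becomes $2\Theta^{jk}k_jk_k\,v_i/|k|$.

Thus, for both sets of boundary conditions, the leading symbol of $A_0$ is the real scalar
\begin{equation}
\beta(x,k)={2\,\Theta^{ij}k_ik_j\over|k|}.\label{beta}
\end{equation}

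\section{The heat kernel without strong ellipticity}\label{sec:heat}

\subsection{The resolvent}

Because $\beta$ is real, $H=\frac12(A_0+A_0^*)$ differs from $A_0$ by a bounded operator. A symmetric first-order pseudodifferential operator on a closed manifold is self-adjoint on its maximal domain, by Friedrichs' lemma. If $\Theta\ge0$, then $H$ is bounded below by the sharp G\aa rding inequality \cite{Hormander85}.

Let $\Lambda=\Lambda_0$ if $\Theta\ge0$ everywhere. Otherwise, let $\Lambda$ be the part of $\Lambda_0$ with $\arg\lambda\le\pi-\theta$. In either case $\|(H-\lambda)^{-1}\|\le C/|\lambda|$ on $\Lambda$. By Eq.~(\ref{S}) and a Neumann series, $S$ is a bijection from its maximal domain onto $L^2$, with $\|S^{-1}\|\le C/|\lambda|$.

We have $\Sigma^{-1}=JS^{-1}J$, and $\|T_{11}^{-1}u\|_{-1/2}\le C|\lambda|^{-1}\|u\|_{1/2}$. The factorization (\ref{fact}) shows that, for $u\in H^{1/2}$, the equation $Tu_1=u$ has exactly one solution in $H^{-1/2}$, and that
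\begin{equation}
\|T^{-1}u\|_{-1/2}\le C|\lambda|^{-1}\|u\|_{1/2}.\label{Tinv}
\end{equation}
The general $L^2$ solution of $(P-\lambda)\gamma=\psi$ is $G_D\psi+Eu$. The boundary conditions require $u\in V_N$ and $Tu=-BG_D\psi$. The resolvent $G=(P_{\cal B}-\lambda)^{-1}$ therefore exists on $\Lambda$, and Eqs.~(\ref{dir}), (\ref{poisson}) and (\ref{Tinv}) give
\begin{equation}
G=G_D-ET^{-1}BG_D,\qquad\|G\|\le C/|\lambda|.\label{res}
\end{equation}
When $\Theta\ge0$, this is the estimate which makes $-P_{\cal B}$ the generator of an analytic semigroup \cite{Pazy}.

Suppose next that $\Theta$ is definite. Then $S$ is elliptic of first order at fixed $\lambda$, so $T^{-1}$ is a pseudodifferential operator of order zero. Equation (\ref{res}) shows that $G$ maps $H^s$ to $H^{s+1}$ for $s\ge0$. The same is true of $G^*$, since Green's formula exchanges $E$ and $\nabla_nG_D$ on taking adjoints. In particular, $G$ is compact and $G^N$ is of trace class for $N>m$. The spectrum consists of eigenvalues $\lambda_n$ of finite multiplicity, with smooth generalized eigenfunctions.

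The constant term in the Laurent expansion of $G$ about $\lambda=0$ is a propagator. It inverts $P_{\cal B}$ up to a projection of finite rank, and supplies the parametrix asked for in Ref.~\cite{Witten}.

If $\Theta>0$, write $e^{-\tau P_{\cal B}}=G^N\big[(P_{\cal B}-\lambda)^{2N}e^{-\tau P_{\cal B}}\big]G^N$. The bracket is bounded because the semigroup is analytic, and $N$ is arbitrary. The heat operator is thus of trace class, with a kernel smooth on ${\cal M}\times{\cal M}$ up to the boundary.

\subsection{Necessity of the conditions}

The converse statements follow from trial fields. For smooth $v$ and $\lambda\in\Lambda_0$, take $u=(-T_{11}^{-1}T_{12}Jv,Jv)$, so that $Tu=(0,J^{-1}Sv)$. Let $\chi$ be the field (\ref{lift}) with $\dot\chi=Tu$. Then $\gamma=Eu+\chi$ is smooth and satisfies the boundary conditions exactly, with
\begin{equation}
C^{-1}\|v\|\le\|Eu\|\le C\|v\|,\qquad
\|(P-\lambda)\gamma\|+|\lambda|\,\|\chi\|+\|\chi\|_{H^2}\le C\|Sv\|.\label{quasi}
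\end{equation}
Since the fields are smooth, no other choice of operator domain can avoid the conclusions below.

Let $\phi$ be a smooth section of $V_2$ with small compact support in local coordinates, and consider the wave packets
\begin{equation}
v_\rho=\rho^{d/4}\phi\big(\rho^{1/2}(x-x_0)\big)e^{i\rho k_0\cdot x},\qquad\rho\to\infty.\label{packet}
\end{equation}
Their norms tend to a non-zero limit. Both $x-x_0$ and $k/\rho-k_0$ are of size $\rho^{-1/2}$ on the packet. Taylor expansion of the symbol gives $\|(A_0-\rho\beta(x_0,k_0))v_\rho\|=O(\rho^{1/2})$, which improves to $O(1)$ if $d\beta=0$ at $(x_0,k_0)$.

Suppose that $\beta(x_0,k_0)<0$, and set $\lambda=\rho\beta(x_0,k_0)$. By Eq.~(\ref{S}), $\|Sv_\rho\|=O(|\lambda|^{1/2})$. Hence Eq.~(\ref{quasi}) gives $\|(P-\lambda)\gamma\|\le C|\lambda|^{1/2}\|\gamma\|$ as $\lambda\to-\infty$. The Hille--Yosida theorem \cite{Pazy} requires $\|(P-\lambda)\gamma\|\ge c|\lambda|\,\|\gamma\|$ for a generator. There is no semigroup, and result 2 is proved.

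Suppose instead that $\Theta$ fails to be definite somewhere. We claim that there is a sequence $v_\rho$, with norms tending to a non-zero limit, which converges weakly to zero while $A_0v_\rho$ stays bounded. There are three cases.
\begin{enumerate}
\item[(i)] $\Theta$ is indefinite at some point. It then has a null covector outside its kernel, so the Hamilton--Jacobi equation $\Theta^{ij}\varphi_{|i}\varphi_{|j}=0$ has a local solution with $d\varphi\ne0$. Take $v_\rho=\phi\,e^{i\rho\varphi}$, for which $A_0v_\rho=\rho\beta(x,d\varphi)v_\rho+O(1)$.
\item[(ii)] $\Theta(x_0)=0$. Locally $A_0=\sum_iA_i\,(x-x_0)^i$ plus a bounded operator, with $A_i$ of first order. Take $v_\rho=\rho^{d/2}\phi(\rho(x-x_0))$, for which $(x-x_0)^iv_\rho$ is bounded in $H^1$.
\item[(iii)] $\Theta$ is nowhere indefinite, and $\Theta(x_0)\ne0$ has a null covector $k_0$. Then $\beta$ does not change sign near $x_0$, so $\beta$ and $d\beta$ vanish at $(x_0,k_0)$. Use Eq.~(\ref{packet}).
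\end{enumerate}
Now fix $\lambda=\lambda_0$. By Eq.~(\ref{quasi}), the fields $\gamma_\rho$ are bounded in the graph norm of $P_{\cal B}$, and the $\chi_\rho$ are precompact in $L^2$. If the resolvent were compact, a subsequence of $Eu_\rho$ would converge in $L^2$. So would the corresponding $v_\rho$, which is impossible.

This proves the criterion in result 1. A semigroup which is compact for all $\tau>0$ has a compact resolvent \cite{Pazy}, so the criterion in result 3 follows as well.

\subsection{Asymptotics and the effective action}

From now on $\Theta$ is definite. For an invertible family $X(\lambda)$ on the boundary and a large integer $N$, define
\begin{equation}
\ell(X)={\rm Tr}\,\partial_\lambda^{N-1}(X'X^{-1}).
\end{equation}
For all the families we use, each $\lambda$ derivative lowers the order by at least one. The trace therefore exists, and Leibniz' rule allows factors to be permuted cyclically under ${\rm Tr}\,\partial_\lambda^{N-1}$. It follows that $\ell(XY)=\ell(X)+\ell(Y)$.

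The same permutation applies to the factors $E$ and $T^{-1}BG_D$ in Eq.~(\ref{res}). Their $j$th derivatives both map $L^2$ into $H^{j+1/2}$, so each Leibniz term is the product of a trace-class operator and a bounded one. Since $E'=G_DE$, we have $BG_DE=T'$, and
\begin{equation}
(N-1)!\,({\rm Tr}\,G^N-{\rm Tr}\,G_D^N)=-\ell(T)=-\ell(T_{11})+2\ell(J)-\ell(S).\label{trace}
\end{equation}
The triangular factors in Eq.~(\ref{fact}) make no contribution.

Put $z=-\lambda$. The Dirichlet trace has the usual expansion in powers $z^{(m-j)/2-N}$, with local coefficients \cite{Seeley}. For $X=T_{11}$ or $J$, the operator $\partial_\lambda^{N-1}(X'X^{-1})$ belongs to $\Psi^{-2N}$. Integrating its symbol gives an expansion in powers $z^{(d-j)/2-N}$, also with local coefficients. The remaining term $\ell(S)$ involves the two scales $|k|\sim|\lambda|^{1/2}$ and $|k|\sim|\lambda|$, and is evaluated in appendix \ref{app:trace}. Since $m/2\le d-\frac12$, it supplies the leading term. Altogether,
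\begin{equation}
{\rm Tr}\,G^N=\sum_{j=0}^{2d}a_j{\Gamma(N-d+j/2)\over\Gamma(N)}z^{d-j/2-N}+O(|z|^{-N-1/2}\log|z|),\label{main}
\end{equation}
uniformly in smaller sectors of $\Lambda$, with $a_0$ given by Eq.~(\ref{a0}). The essential feature is the absence of logarithms up to and including order $z^{-N}$.

Choose a ray inside the sector which avoids the non-zero eigenvalues. Using it as the branch cut, define $\zeta(s)=\sum_{\lambda_n\ne0}\lambda_n^{-s}$, counting algebraic multiplicities. Since $G$ maps $L^2$ to $H^1$, its singular values are $O(n^{-1/m})$, and the sum converges for ${\rm Re}\,s>m$ by Weyl's inequality. Lidskii's theorem gives ${\rm Tr}\,G^N=\sum(\lambda_n+z)^{-N}$ \cite{Simon}. If $n_0$ is the multiplicity of zero, then for $m<{\rm Re}\,s<N$
\begin{equation}
\zeta(s)={\Gamma(N)\over\Gamma(s)\Gamma(N-s)}\int_0^\infty dz\,z^{N-1-s}\big({\rm Tr}\,G^N-n_0z^{-N}\big),
\end{equation}
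where $-z$ runs along the ray. Equation (\ref{main}) continues this to ${\rm Re}\,s>-\frac12$, with at most simple poles at $s=d,d-\frac12,\dots,\frac12$. The pole of the integral at $s=0$ is cancelled by $1/\Gamma(s)$, leaving
\begin{equation}
\zeta(0)=a_{2d}-n_0.
\end{equation}
This completes result 1. The ghosts obey Dirichlet conditions and have a standard zeta function $\zeta_c$. The one-loop term $-\frac12\zeta'(0)+\zeta_c'(0)$ in the effective action is therefore defined, and its scale dependence is local apart from zero modes.

When $\Theta>0$, we can use
\begin{equation}
{\rm Tr}\,e^{-\tau P_{\cal B}}={(N-1)!\over2\pi i\,\tau^{N-1}}\int dz\,e^{\tau z}\,{\rm Tr}\,G^N,
\end{equation}
taken along a Hankel contour in $-\Lambda$ with $|z|\ge1/\tau$. Inserting Eq.~(\ref{main}) gives Eq.~(\ref{heat}) and completes result 3.

In this case $\arg\lambda_n\to0$, because $\theta$ is arbitrary. Hence $\sum(|\lambda_n|+z)^{-N}$ has the same leading behaviour as Eq.~(\ref{main}) for large positive $z$. The Hardy--Littlewood Tauberian theorem yields
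\begin{equation}
\#\{n:|\lambda_n|\le L\}\sim{a_0\over d!}\,L^{m-1}.
\end{equation}
The usual count grows only like $L^{m/2}$, so the boundary modes outnumber the bulk modes.

\subsection{Examples}

Let $\kappa_i$ be the eigenvalues of $-K_i{}^j$. The eigenvalues of $\Pi$ are $\sum_{j\ne i}\kappa_j$. Both ${\cal B}_M$ and ${\cal B}_E(0)$ therefore have a trace-class heat kernel on any background with a strictly convex boundary. This includes every Euclidean Schwarzschild black hole in a spherical cavity \cite{York}. Hot flat space $S^1\times B^3$ also has $\Pi>0$, although one $\kappa_i$ vanishes.

The spherical caps of the Hartle--Hawking state \cite{HH} show all three types of behaviour. A cap of angular radius $\vartheta$ in the unit sphere has $\Pi=(d-1)\cot\vartheta\,h$. Caps smaller than a hemisphere have a heat kernel and a determinant. Larger caps have a determinant but no heat kernel. The hemisphere has a heat semigroup which is not compact.

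Two solvable cases provide checks on Eq.~(\ref{beta}). The unit four-ball has $\Pi=2h$, so that $\beta=4|k|$ and $a_0=1/32$ for ${\cal B}_M$. The non-elliptic factor in the eigenvalue condition of Ref.~\cite{EFKK}, their Eq.~(3.14), can be written in terms of Bessel functions as
\begin{equation}
2J_{n-1}(x)=xJ_n(x),\qquad\lambda=x^2,
\end{equation}
with degeneracy $n^2$. When $x^2=O(n)$ we have $xJ_{n-1}/J_n=2n+O(1)$, and there is a root $\lambda=4n+O(1)$. These roots contribute $\sum n^2e^{-4n\tau}\sim1/(32\tau^3)$, as required.

For ${\cal B}_E(\sigma)$ on a flat half-space with $\sigma>0$, take $\gamma_{in}=v_i$ with $k\cdot v=0$. The momentum condition gives $(\omega+2\sigma)\gamma_{ij}=-2ik_{(i}v_{j)}$, and $f_i=0$ then gives $\omega(\omega+2\sigma)=k^2$. Hence $\lambda=2\sigma(\sqrt{k^2+\sigma^2}-\sigma)\sim2\sigma|k|$, again in agreement.

\section{Conclusion}\label{sec:conc}

The non-ellipticity of the fixed-metric and fixed-momentum problems has a common origin. Diffeomorphisms which act non-trivially at the boundary are zero modes at leading order, and the tensor $\Theta$ lifts them to eigenvalues of order $|k|$ rather than $k^2$. This explains how the fixed-metric problem on a curved boundary can be non-elliptic without having infinitely many gauge zero modes, the question left open in Ref.~\cite{Moss}. When $\Theta$ is positive, the unmodified boundary conditions give a heat kernel and a one-loop determinant. For the momentum problem, positivity can always be arranged by the choice of $\sigma$.

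The divergences are local, but they need not be polynomial in the extrinsic curvature. In three dimensions, for example, Eq.~(\ref{a0}) for ${\cal B}_M$ becomes
\begin{equation}
a_0={1\over16\pi}\int_{\partial\cal M}d\mu\,{\kappa_1+\kappa_2\over(\kappa_1\kappa_2)^{3/2}}.
\end{equation}
A proper-time cutoff would need counterterms of this kind, and it is not clear how they fit into a renormalization scheme. We have not evaluated $a_{2d}$ or considered higher loops, and we have used only the gauge in which $P$ is of Laplace type. The choice of contour for the conformal factor, and the treatment of the finitely many zero modes, are separate issues, as they are on closed manifolds.

\appendix

\section{Tangential decompositions}

The components of the gauge-fixing function are
\begin{eqnarray}
f_i&=&\dot\gamma_{in}+\gamma_{ij}{}^{|j}-\tfrac12(\gamma^j{}_j+\gamma_{nn})_{|i}+K_i{}^j\gamma_{jn}+K\gamma_{in},\label{fi}\\
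2f_n&=&\dot\gamma_{nn}-\dot\gamma^j{}_j+2\gamma_{jn}{}^{|j}+2K\gamma_{nn}-2K^{ij}\gamma_{ij}.\label{fn}
\end{eqnarray}
The variations of the extrinsic curvature and the Ricci tensor are
\begin{eqnarray}
2\,\delta K_{ij}&=&\dot\gamma_{ij}-2\gamma_{n(i|j)}-K_{ij}\gamma_{nn}+2K_{(i}{}^k\gamma_{j)k},\label{dK}\\
2\,\delta R_{\mu\nu}&\simeq&-\nabla^2\gamma_{\mu\nu}+f_{\mu;\nu}+f_{\nu;\mu}.\label{ricci}
\end{eqnarray}
With $R_h$ the scalar curvature of the boundary, the contracted Gauss and Codazzi equations are
\begin{eqnarray}
R_{nn}-h^{ij}R_{ij}&=&K^2-K_{ij}K^{ij}-R_h,\label{gauss}\\
R_{in}&=&\Pi_{ij}{}^{|j}.\label{codazzi}
\end{eqnarray}
These identities hold for every metric.

\section{Trace asymptotics}\label{app:trace}

We show that, for definite $\Theta$, the quantity $-\ell(S)/(N-1)!$ has an expansion of the form (\ref{main}), with local coefficients and leading coefficient (\ref{a0}).

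\subsection{Symbols}

Let $\langle k\rangle=(1+k^2)^{1/2}$ and $w=\langle k\rangle+|\lambda|$. Denote by ${\cal S}^{p,r}$ the holomorphic families on $\Lambda$ with symbols obeying
\begin{equation}
|\partial_x^\alpha\partial_k^{\alpha'}\partial_\lambda^jb|\le Cw^{p-j}\langle k\rangle^{r-|\alpha'|},
\end{equation}
including smooth kernels whose $j$th $\lambda$ derivatives are $O(|\lambda|^{p-j})$ in every $C^\infty$ seminorm. The weight $w$ is temperate uniformly in $\lambda$, so the usual calculus applies \cite{Hormander85}. Indices add under composition, and truncating the composition formula after $M$ orders leaves a remainder with $r$ lowered by $M$. Integration over $k$ gives
\begin{equation}
{\rm Tr}\,{\cal S}^{p,0}=O(|\lambda|^{p+d})\quad(p<-d),\qquad
{\rm Tr}\,{\cal S}^{p,-d-1}=O(|\lambda|^{p})\quad(p\le0).\label{trb}
\end{equation}
If $X\in{\cal S}^{-1/2,0}$, then $\|X\|=O(|\lambda|^{-1/2})$ and $(1+X)^{-1}\in{\cal S}^{0,0}$. Indeed, the remainder in the Neumann series is $X^M(1+X)^{-1}X^M$ with $X^M\in{\cal S}^{-M/4,-M/4}$. Its kernel is as smooth and as small as we wish for large $M$.

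Cut off $\beta$ smoothly inside $|k|<1$, and put $q=(\beta-\lambda)^{-1}\in{\cal S}^{-1,0}$. Quantizing $q$ gives an operator $\hat q$ with $(A_0-\lambda)\hat q-1\in{\cal S}^{-1,0}$. Thus $G_0=(A_0-\lambda)^{-1}$ satisfies $G_0-\hat q\in{\cal S}^{-2,0}$. Solving the composition formula recursively shows that, modulo ${\cal S}^{-2,-d-1}$, the symbol of $G_0$ is $q$ plus finitely many terms $b(x,k)q^l$ with $l\ge2$. Here and below, $b$ is smooth, independent of $\lambda$, and homogeneous in $k$ of integer degree for $|k|\ge1$.

Next, $Z=A-A_0\in{\cal S}^{1/2,0}$. For the $\lambda$ derivatives, this follows from Eq.~(\ref{psi}) and $|\omega|^2\ge cw$. For $Z$ itself, integrate $A'$ from $\lambda_0$. Modulo ${\cal S}^{0,-d-1}$, the symbol of $Z$ is a finite sum of terms $b\,\omega^p$ with integers $p\le1$, since the terms of $A$ have degree $|\alpha|+p\le1$.

Let $W=ZG_0\in{\cal S}^{-1/2,0}$, so that $S=(1+W)(A_0-\lambda)$. Expanding $(1+W)^{-1}$ and using cyclicity,
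\begin{equation}
\ell(S)=-{\rm Tr}\,\partial_\lambda^{N-1}G_0+\sum_{j=1}^{2d}{(-1)^{j-1}\over j}{\rm Tr}\,\partial_\lambda^NW^j+O(|\lambda|^{-N-1/2}).\label{ellS}
\end{equation}
The remainder is the trace of an element of ${\cal S}^{-N-d-1/2,0}$.

By Eq.~(\ref{trb}), all terms except $-{\rm Tr}\,\partial_\lambda^{N-1}\hat q$ are $O(|\lambda|^{d-1/2-N})$. In that term, the cutoff on $\beta$ can be dropped with error $O(|\lambda|^{-N-1})$. Polar coordinates $k=y\hat k$ and the integral
\begin{equation}
\int_0^\infty{y^{d-1}dy\over(\beta y+z)^N}={(d-1)!\,\Gamma(N-d)\over\Gamma(N)}\,\beta^{-d}z^{d-N},
\end{equation}
with $\beta=2\Theta^{ij}\hat k_i\hat k_j$, then give Eq.~(\ref{a0}).

Modulo ${\cal S}^{-1/2,-d-1}$, the symbol of $W^j$ is a finite sum of terms
\begin{equation}
b(x,k)\,\omega^pq^l,\qquad l\ge1,\quad p\le l.\label{elem}
\end{equation}
Each factor $Z$ contributes at most one power of $\omega$, each $G_0$ contributes at least one power of $q$, and differentiation only lowers $p$ or raises $l$. The correction terms in $G_0$ reduce to the same form, because $\partial_\lambda^{N-1}q^l=\partial_\lambda^Nq^{l-1}/(l-1)$. By Eq.~(\ref{trb}), the discarded symbols contribute $O(|\lambda|^{-N-1/2})$ to Eq.~(\ref{ellS}). The region $|k|\le1$ contributes the same order, since $p/2-l\le-\frac12$.

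\subsection{Radial integrals}

It remains to expand $\int_1^\infty\partial_z^NF\,dy$, where
\begin{equation}
F=y^r(y^2+z)^{p/2}(\beta y+z)^{-l},
\end{equation}
$r,p,l$ are integers, $p/2-l\le-\frac12$, and $\beta=\beta(x,\hat k)$ is bounded away from zero. Only finitely many triples occur, independently of $N$.

Let $F_+$ be the sum of the terms of degree at least $-1$ in the large-$y$ expansion of $F$. Their coefficients are polynomials in $z$, and are annihilated by $\partial_z^N$ for large $N$. The required integral is therefore the $N$th derivative of the holomorphic function $I(z)=\int_1^\infty(F-F_+)\,dy$.

Fix $\arg z$ and divide the range at $y_1=\frac12|z|^{1/2}$, $y_2=2|z|^{1/2}$ and $y_3=|z|/(2|\beta|)$. By a \emph{regular term} we mean an integer power of $|z|^{1/2}$ times a convergent power series in $|z|^{-1/2}$.
\begin{enumerate}
\item On $[1,y_1]$, both binomial series converge, and $F$ is a sum of multiples of $\beta^vz^{p/2-l-u-v}y^{r+2u+v}$ over $u,v\ge0$. Integrate term by term. The upper limit gives a regular term. The lower limit, and the finitely many terms in $y^{-1}$, give $O(|z|^{-1/2}\log|z|)$.
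\item On $[y_1,y_2]$, rescale $y$ by $|z|^{1/2}$ and expand $(\beta y+z)^{-l}$. The result is a regular term.
\item On $[y_2,y_3]$, $F$ is a convergent sum of multiples of $\beta^vz^{u-l-v}y^{r+p-2u+v}$. Both limits give regular terms, and those from $y_3$ contain only integer powers of $|z|$. The terms in $y^{-1}$ give $\log(y_3/y_2)$ times a series in descending \emph{integer} powers of $z$.
\item On $[y_3,\infty)$, rescale $y$ by $|z|$ and expand $(y^2+z)^{p/2}$. The integral of $F-F_+$ is a regular term with integer powers. The remaining integral of $-F_+$ over $[1,y_3]$ gives integer powers, and a polynomial in $z$ times $\log y_3$.
\end{enumerate}
Collecting these results, there is a polynomial $U$ such that
\begin{equation}
I(z)=\sum_{j\ge0}I_j(z)+U(z)\log z+O(|z|^{-1/2}\log|z|),\label{I}
\end{equation}
where the sum is finite and $I_j$ is homogeneous of degree $j/2$ under positive rescaling. The estimates are uniform in $\arg z$, $x$ and $\hat k$.

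Starting from the highest degree, each $I_j$ is a locally uniform limit of rescaled holomorphic functions. It is therefore holomorphic, and equals $c_jz^{j/2}$. Cauchy's estimates allow Eq.~(\ref{I}) to be differentiated in smaller sectors. For large $N$, the derivative $\partial_z^N$ turns $z^j\log z$ into a multiple of $z^{j-N}$, and so
\begin{equation}
\int_1^\infty\partial_z^NF\,dy=\sum_{j\ge0}\tilde c_jz^{j/2-N}+O(|z|^{-N-1/2}\log|z|).
\end{equation}
Integrating over $x$ and $\hat k$ gives the required expansion. Any powers above $z^{d-1/2-N}$, other than the leading term already found, must cancel by the bound following Eq.~(\ref{ellS}).

Finally, the $\tilde c_j$ come only from $U$ and from the half-integer powers in Eq.~(\ref{I}). The list above shows that they are Laurent polynomials in $\beta$. The functions $b$ in Eq.~(\ref{elem}) are built from finitely many derivatives of the metric and of $Q$. They depend polynomially on $\lambda_0$, which can be set to zero in the integrated coefficients because $\ell(S)$ is independent of it. The coefficients are thus integrals, in coordinate patches on the unit cotangent bundle of the boundary, of local expressions with powers of $\Theta^{ij}\hat k_i\hat k_j$ in the denominator.

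\begin{thebibliography}{99}
\bibitem{Barvinsky87} A. O. Barvinsky, Phys. Lett. B {\bf 195}, 344 (1987).
\bibitem{MossSilva} I. G. Moss and P. J. Silva, Phys. Rev. D {\bf 55}, 1072 (1997).
\bibitem{AE} I. G. Avramidi and G. Esposito, Class. Quantum Grav. {\bf 15}, 1141 (1998); Commun. Math. Phys. {\bf 200}, 495 (1999).
\bibitem{Anderson08} M. T. Anderson, Geom. Topol. {\bf 12}, 2009 (2008).
\bibitem{Moss} I. G. Moss, \emph{BRST-invariant boundary conditions and strong ellipticity}, arXiv:1301.0717.
\bibitem{Barvinsky06} A. O. Barvinsky, Phys. Rev. D {\bf 74}, 084033 (2006).
\bibitem{LSW} X. Liu, J. E. Santos and T. Wiseman, arXiv:2402.04308.
\bibitem{Bousso} R. Bousso, S. Kaya, G. Lin and A. Shahbazi-Moghaddam, arXiv:2609.10684.
\bibitem{EFKK} G. Esposito, G. Fucci, A. Yu. Kamenshchik and K. Kirsten, Class. Quantum Grav. {\bf 22}, 957 (2005), arXiv:hep-th/0412269.
\bibitem{Anderson07} M. T. Anderson, arXiv:0704.3373; arXiv:1305.1839.
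\bibitem{BY} J. D. Brown and J. W. York, Phys. Rev. D {\bf 47}, 1407 (1993).
\bibitem{AnAnderson} Z. An and M. T. Anderson, arXiv:2505.07128.
\bibitem{Witten} E. Witten, Rev. Math. Phys. {\bf 33}, 2140004 (2021), arXiv:1805.11559.
\bibitem{Hormander66} L. H\"ormander, Ann. Math. {\bf 83}, 129 (1966).
\bibitem{BFK} D. Burghelea, L. Friedlander and T. Kappeler, J. Funct. Anal. {\bf 107}, 34 (1992).
\bibitem{BN} A. O. Barvinsky and D. V. Nesterov, Phys. Rev. D {\bf 73}, 066012 (2006).
\bibitem{dbar} P. C. Greiner and E. M. Stein, \emph{Estimates for the $\bar\partial$-Neumann Problem} (Princeton University Press, 1977); G. M\'etivier, Duke Math. J. {\bf 48}, 779 (1981).
\bibitem{Krishnan} C. Krishnan and A. Raju, arXiv:1605.01603; C. Krishnan, S. Maheshwari and P. N. Bala Subramanian, arXiv:1702.01429.
\bibitem{AV} M. S. Agranovich and M. I. Vishik, Russ. Math. Surv. {\bf 19}(3), 53 (1964).
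\bibitem{Seeley} R. T. Seeley, Amer. J. Math. {\bf 91}, 889 (1969); {\bf 91}, 963 (1969).
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I} (Springer, 1972), Chap.~2.
\bibitem{Shubin} M. A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed. (Springer, 2001), Chap.~II.
\bibitem{Grubb} G. Grubb, \emph{Functional Calculus of Pseudodifferential Boundary Problems}, 2nd ed. (Birkh\"auser, 1996).
\bibitem{Hormander85} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III} (Springer, 1985), Chap.~XVIII.
\bibitem{Pazy} A. Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations} (Springer, 1983), Chaps.~1 and 2.
\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, 2005).
\bibitem{York} J. W. York, Phys. Rev. D {\bf 33}, 2092 (1986).
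\bibitem{HH} J. B. Hartle and S. W. Hawking, Phys. Rev. D {\bf 28}, 2960 (1983).
\end{thebibliography}

\end{document}
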